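\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{context}[theorem]{Context}
\newtheorem{convention}[theorem]{Convention}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\V}{\mathbf V}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rest}{{\restriction}}
\newcommand{\e}{\varepsilon}
\newcommand{\Cantor}{{}^\omega2}
\newcommand{\Baire}{{}^\omega\omega}

\begin{document}
\title{Large continuum and the $\lambda$-Borel conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

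\begin{abstract}
For every cardinal $\lambda$ of cofinality $>\aleph_1$ we force that the strong measure zero sets are exactly the sets of reals of size $<\lambda$, with the continuum arbitrarily large and $\mathfrak d=\aleph_1$. No other $\lambda$ is compatible with $\mathfrak d=\aleph_1$. This solves the first of Bartoszy\'nski's test problems in Shelah's \emph{Large continuum, oracles}. It follows from a general forcing theorem which prescribes the ideal of strong measure zero sets. We also remove the restriction $2^{\aleph_0}=\lambda^+$ from Shelah's consistency results.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

The iteration theorem of Shelah \cite{Sh895} gives models of $2^{\aleph_0}=\lambda^+$ in which $\mathfrak p$, cov(meagre), non(null) and $\mathfrak d$ all equal a regular $\lambda>\aleph_2$. Question 0.6 there asks for constructions with $2^{\aleph_0}>\lambda^+$ or with cov(meagre) $<\lambda$. Problem 0.2 there lists five test problems (A)--(E) of Bartoszy\'nski, of which that paper solves (B). The first one reads as follows.

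\begin{problem}\label{prob}
Let $\SN$ be the ideal of strong measure zero subsets of $\Cantor$. Is the \emph{$\lambda$-Borel conjecture}, $\SN=[\Cantor]^{<\lambda}$, consistent with $\aleph_1<\lambda<2^{\aleph_0}$?
\end{problem}

We answer it positively, going in both directions of Shelah's question at once.

\begin{theorem}\label{borel}
Assume GCH, $\cf(\lambda)>\aleph_1$ and $\cf(\mu)\ge\lambda$. Some proper, cofinality preserving forcing notion of cardinality $\mu$ forces
\[
\SN=[\Cantor]^{<\lambda},\qquad 2^{\aleph_0}=\mu,\qquad \mathrm{cov(meagre)}=\mathfrak d=\aleph_1 .
\]
Conversely, in ZFC, $\mathfrak d=\aleph_1$ and $\SN=[\Cantor]^{<\lambda}$ imply $\cf(\lambda)>\aleph_1$.
\end{theorem}

Singular $\lambda$ and $\lambda=\aleph_{\omega+1}$ are allowed. The role of the iteration theorem is taken by the following result.

\begin{theorem}\label{main}
Assume CH. Let $I\neq\emptyset$ be any set, and let $A_\beta\subseteq I\setminus\{\beta\}$ for $\beta\in I$. There is a proper, $\Baire$-bounding, $\aleph_2$-c.c.\ forcing notion $\bbP$ of cardinality $|I|^{\aleph_0}+\aleph_1$ adding sets $R_Y\subseteq\Cantor$, for $Y\subseteq I$ from $\V$, such that:
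\begin{enumerate}
\item[(a)] $R_Y=\bigcup\{R_u:u\in([Y]^{\le\aleph_0})^{\V}\}$, and $|R_u|=\aleph_1$ for countable $u$. Also $R_I=\Cantor$, and $R_{\{\beta\}}\not\subseteq R_{I\setminus\{\beta\}}$ for every $\beta$.
\item[(b)] $R_{A_\beta}\in\SN$ for every $\beta$.
\item[(c)] For every $X\in\SN$ there is $B\in([I]^{\le\aleph_1})^{\V}$ with the following property. If $\langle Y_j:j<\omega\rangle\in\V$ is increasing, $B\subseteq Y_0$, and each $A_\beta$ with $\beta\in B$ is included in some $Y_j$, then $X\subseteq\bigcup_jR_{Y_j}$.
\end{enumerate}
\end{theorem}

We define the forcing in \S1, analyse names of reals in \S2, and prove Theorem \ref{main} in \S3. In \S4 we deduce Theorem \ref{borel} and a Hechler-type theorem for $\SN$. In \S5, which is independent of the rest and uses only standard methods, we obtain the conclusions of \cite[Theorem 5.1]{Sh895} with arbitrarily large continuum.

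\begin{discussion}
1) The case $\lambda=\aleph_1$ is the Borel conjecture. It was proved consistent by Laver \cite{La}, and with large continuum by Judah, Shelah and Woodin \cite{JSW}. The case $\lambda=\aleph_2=2^{\aleph_0}$ is due to Corazza \cite{Co}; see also \cite{GJS}. We know of no earlier model with $\lambda>\aleph_1$ and $2^{\aleph_0}>\aleph_2$. For recent work on the cardinal invariants of $\SN$ see \cite{BCM}.

2) The closest construction is the countable support product of Miller's infinitely equal forcing \cite{Mi}. Bartoszy\'nski and Shelah \cite[\S3]{BS} used it to get $[\Cantor]^{<2^{\aleph_0}}\subseteq\SN$ with $\mathfrak d=\aleph_1$, and Claim \ref{cover}(1) adapts their argument. In that product a generic cover captures every real computed from the other coordinates, so there are strong measure zero sets of size $2^{\aleph_0}$.

We let the finite pieces of a condition (creatures, in the spirit of \cite{RS}) involve several coordinates. While one coordinate makes a free choice, the others may be random, and so may escape the cover. Independence of these random choices gives the chain condition. Randomness as a way of escaping covers is familiar from \cite{JSW}.

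3) Test problem (C), the dual $\lambda$-Borel conjecture with $\mathfrak b=\lambda$, is settled by the model of \cite[\S2]{BS}. Problem (E), read literally, includes the $\lambda$-Borel conjecture together with $\mathfrak b=\lambda$. This is impossible by Claim \ref{zfc}. We do not treat (D).
\end{discussion}

Theorem \ref{borel} leaves two cases open.

\begin{question}
Is the $\lambda$-Borel conjecture consistent with $\cf(\lambda)=\aleph_1<\lambda$? (This would need $\mathfrak b>\aleph_1$.) Is it consistent with $\cf(2^{\aleph_0})<\lambda$?
\end{question}

\begin{convention}
As in \cite{Sh895}, $p\le q$ means that $q$ is stronger. For $f\in\Baire$, an \emph{$f$-cover} of $X\subseteq\Cantor$ is a sequence $\langle s_j:j<\omega\rangle$ with $s_j\in{}^{f(j)}2$ such that every $x\in X$ extends some $s_j$. Thus $X\in\SN$ iff $X$ has an $f$-cover for every $f$. In that case, by splitting $\omega$ into infinitely many infinite sets, we may ask that every $x\in X$ extend $s_j$ for infinitely many $j$.
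\end{convention}

\section{The forcing}

\begin{context}
In \S\S1--3 we assume CH and fix $I$ and $\langle A_\beta:\beta\in I\rangle$ as in Theorem \ref{main}.
\end{context}

\begin{definition}
1) A \emph{cell} is a pair $c=(\beta,n)\in I\times\omega$, and $\beta$ is its \emph{coordinate}. Its set of values is $T_c={}^{n+2}2$. For a set $D$ of cells let $T_D=\prod_{c\in D}T_c$, with the product topology. For $w\in T_D$ and $Y\subseteq I$, let $w|Y$ be the restriction of $w$ to the cells with coordinate in $Y$.

2) Let $D$ be finite. A probability measure $m$ on $T_D$ is \emph{split} when
\begin{enumerate}
\item[(a)] the random variables $w|\{\alpha\}$, for $\alpha\in I$, are independent;
\item[(b)] for each $c\in D$ some value in $T_c$ has probability zero.
\end{enumerate}
It is \emph{frozen on $Y$} when $w|Y$ is almost surely constant. We write $\delta_w$ for the point mass at $w$.

3) A \emph{block} is a pair $(D,Z)$, where $D$ is a finite, possibly empty, set of cells and $\emptyset\ne Z\subseteq T_D$.

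4) For $0<\e<1$, the block $(D,Z)$ is \emph{$(\beta,\e)$-good} when there are a cell $c\in D$ with coordinate $\beta$ (the \emph{free cell}) and a split measure $m$ on $T_{D\setminus\{c\}}$, frozen on $A_\beta$, such that
\[
m^v(Z)\ge1-\e\quad\text{for every }v\in T_c,\qquad\text{where }m^v=m\times\delta_v .
\]

5) To \emph{delete} a set $E$ of cells from $(D,Z)$ is to pass to $(D\setminus E,\{w\rest(D\setminus E):w\in Z\})$. To \emph{fix} $(D,Z)$ is to replace $Z$ by a one-element subset.
\end{definition}

\begin{observation}\label{triv}
Point masses are split. So are marginals of split measures, and products of split measures on disjoint sets of cells. The free cell of a good block $(D,Z)$ takes all its values on $Z$. Deleting cells other than the free cell preserves $(\beta,\e)$-goodness.
\end{observation}

\begin{definition}\label{forcing}
1) A condition $p\in\bbP$ consists of a nonempty countable $u_p\subseteq I$ and a sequence $\langle(D_k,Z_k):k<\omega\rangle$ of blocks such that
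\begin{enumerate}
\item[(a)] the $D_k$ are pairwise disjoint, with union $u_p\times\omega$;
\item[(b)] for all $\beta\in u_p$ and $\e\in(0,1)$, infinitely many blocks are $(\beta,\e)$-good.
\end{enumerate}

2) Let $[p]=\prod_kZ_k\subseteq T_{u_p\times\omega}$. We put $p\le q$ iff $u_p\subseteq u_q$ and $z|u_p\in[p]$ for all $z\in[q]$.

3) We write $Z_{<k}$, $Z_{[k,l)}$, $Z_{\ge k}$ for the partial products, and $D_{<k}$, $D_{[k,l)}$ for the partial unions. Juxtaposition denotes union of assignments. Members of $Z_{<k}$ are \emph{nodes of length $k$}. For such a node $\sigma$, the condition $p^{[\sigma]}$ results from fixing the first $k$ blocks according to $\sigma$.

4) A \emph{schedule} for $u$ is a sequence $\langle\beta_t:t<\omega\rangle$ listing each member of $u$ infinitely often. Throughout, $\e_t=2^{-t-2}$.
\end{definition}

To verify clause (b) it suffices to find, for some schedule, distinct blocks of which the $t$-th is $(\beta_t,2\e_t)$-good. Changing finitely many blocks does not affect (b). We can add countably many coordinates to any condition by using the blocks $(\{c\},T_c)$.

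The conditions $p$ such that a given cell is constant on $[p]$ form a dense set. So the generic filter determines a point $\dot z\in T_{I\times\omega}$, and $p\Vdash\dot z|u_p\in[p]$. For each $k$ the set $\{p^{[\sigma]}:\sigma\in Z_{<k}\}$ is predense above $p$. If an open set meets $[p]$, then some $p^{[\sigma]}$ forces $\dot z|u_p$ into it. As usual, closed sets and continuous functions from $\V$ are reinterpreted in the extension.

\begin{definition}
$R_Y$ is the set of all $h(\dot z|u)$, where $u\subseteq Y$ is countable, $h:T_{u\times\omega}\to\Cantor$ is continuous, and $u,h\in\V$. A condition $p$ \emph{reads} a name $\dot x$ when $p\Vdash\dot x=h(\dot z|u_p)$ for some continuous $h\in\V$ with domain $[p]$.
\end{definition}

As $[p]$ is a retract of $T_{u_p\times\omega}$, a member of $\Cantor$ read by $p$ is forced by $p$ to lie in $R_{u_p}$.

\begin{claim}\label{proper}
$\bbP$ is proper. For every name of a member of $\Baire$, the conditions reading it are dense. In particular $\bbP$ is $\Baire$-bounding.
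\end{claim}

\begin{proof}
We first show:
\begin{enumerate}
\item[$(*)$] if $p\in\bbP$, $k<\omega$ and $\mathcal D$ is dense open, then some $p'\ge p$ with the same first $k$ blocks has $p'^{[\sigma]}\in\mathcal D$ for all $\sigma\in Z_{<k}$.
\end{enumerate}
Given $\sigma$, take $p''\ge p^{[\sigma]}$ in $\mathcal D$. Delete $D_{<k}$ from the blocks of $p''$, which changes only finitely many of them, and put the first $k$ blocks of $p$ in front. The result $p'$ satisfies $p'\ge p$ and $[p'^{[\sigma]}]=[p'']$. Repeating this for the finitely many $\sigma$ gives $(*)$.

Now let $p_0$ and dense open sets $\mathcal D_k$ be given. Obtain $p_{k+1}$ by applying $(*)$ to $p_k,k,\mathcal D_k$, and then moving one block of index $\ge k$, of our choice, to place $k$. This block is never changed again. Let $u=\bigcup_ku_{p_k}$. By bookkeeping, arrange that the chosen blocks cover $u\times\omega$ and satisfy \ref{forcing}(1)(b). They form a condition $q$.

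If $z\in[q]$ and $l\ge k$, then the restriction of $z$ to the first $l$ blocks extends to a member of $[p_l]$. As $[p_k]$ is closed, $z|u_{p_k}\in[p_k]$. So $q\ge p_k$ for all $k$. Hence the finite set $\{p_{k+1}^{[\sigma]}:\sigma\text{ a node of $q$ of length }k\}\subseteq\mathcal D_k$ is predense above $q$.

If the $\mathcal D_k$ list the dense open sets of a countable elementary submodel $M$ containing $\bbP$ and $p_0$, then each step can be done in $M$, and $q$ is $M$-generic. If $\mathcal D_k$ consists of the conditions deciding $\dot x(k)$, then $q$ reads $\dot x$. Bounding follows by compactness of $[q]$.
\end{proof}

\begin{claim}\label{cc}
$\bbP$ satisfies the $\aleph_2$-c.c.
\end{claim}

\begin{proof}
By CH and the $\Delta$-system lemma, among $\aleph_2$ conditions there are two, $p$ and $p'$, with a bijection $\pi:u_p\to u_{p'}$ such that:
\begin{enumerate}
\item[(a)] $\pi$ is the identity on $\Delta=u_p\cap u_{p'}$;
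\item[(b)] $\pi$ carries the $k$-th block of $p$ to the $k$-th block of $p'$;
\item[(c)] $\alpha\in A_\beta\Leftrightarrow\pi\alpha\in A_{\pi\beta}$ for $\alpha,\beta\in u_p$.
\end{enumerate}
For each block $(D,Z)$ of $p$ let $D^*=D\cup\pi D$ and
\[
Z^*=\{w\in T_{D^*}:w\rest D\in Z\text{ and }w\rest\pi D\in\pi Z\}.
\]
The sets $D^*$ partition $(u_p\cup u_{p'})\times\omega$, and $w\cup\pi w\in Z^*$ for $w\in Z$. Suppose that $c,m$ witness that $(D,Z)$ is $(\beta,\e)$-good, with $\e<1/2$. We check that $(D^*,Z^*)$ is $(\beta,2\e)$-good. Let $D'=D\setminus(\Delta\times\omega)$.

\emph{Case 1}: $\beta\in\Delta$. Use $m\times\pi m'$, where $m'$ is the marginal of $m$ on $D'$. By (c) it is frozen on $A_\beta$. For each value $v$ of $c$, the restrictions to $D$ and $\pi D$ have laws $m^v$ and $\pi m^v$, by independence. So each of the two requirements fails with probability $\le\e$.

\emph{Case 2}: $\beta\notin\Delta$. By Fubini's theorem applied to any one $m^v$, there is $w'\in T_{D'}$ with $m\{w:(w|\Delta)\cup w'\in Z\}\ge1-\e$. Use $m\times\delta_{\pi w'}$.

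By symmetry $(D^*,Z^*)$ is also $(\pi\beta,2\e)$-good. So these blocks form a condition above $p$ and $p'$.
\end{proof}

\begin{claim}\label{cover}
For every $\beta\in I$ the following are forced.

\noindent 1) $R_{A_\beta}\in\SN$.

\noindent 2) The concatenation $z_\beta\in R_{\{\beta\}}$ of the $\dot z(\beta,n)$, $n<\omega$, is not in $R_{I\setminus\{\beta\}}$.
\end{claim}

\begin{proof}
1) By bounding it suffices to find $f$-covers for $f\in\V$. Let $\beta\in u_p$, and fix a schedule for $u_p$. Choose distinct blocks of $p$ such that the $t$-th is $(\beta_t,\e_t)$-good, with witnesses $c_t=(\beta_t,n_t)$ and $m_t$, where $n_t\ge f(t)$. Intersect the $t$-th chosen block with $\supp(m_t)\times T_{c_t}$, and fix all other blocks. This gives $q\ge p$ such that only the cells $c_t$ take all their values on $[q]$. We show that $q$ forces $\langle\dot z(c_t)\rest f(t):t<\omega\rangle$ to cover $R_{A_\beta}$.

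Let $r\ge q$, let $u\subseteq A_\beta$ be countable, and let $h:T_{u\times\omega}\to\Cantor$ be continuous. We may assume $u\subseteq u_r$. Take a $(\beta,1/2)$-good block $(D,Z)$ of $r$, with witnesses $c,m$. Since $c$ takes all its values on $[r]$, it is some $c_t$.

Choose an element of every other block of $r$. As $m$ is frozen on $u$, these choices together with $m$ determine one point $y\in T_{u\times\omega}$. Let $v=h(y)\rest(n_t+2)$, and choose an element of $Z\cap\supp(m^v)$. We obtain $z\in[r]$ with $z(c_t)\subseteq h(z|u)$. This is an open property of $z$, so an extension of $r$ forces it of $\dot z$.

2) Let $p,u,h$ be given, with $\beta\notin u$ and $u\cup\{\beta\}\subseteq u_p$. A $(\beta,1/3)$-good block contains two elements which differ only at its free cell. Hence so does $[p]$. These two points give the same value to $h(z|u)$ and different values to $z_\beta$. So the open set where $z_\beta\ne h(z|u)$ meets $[p]$.
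\end{proof}

\section{A real outside $R_Y$ can be made unpredictable}

Our aim is Claim \ref{spread}. It says that such a real becomes hard to guess once finitely many coordinates outside $Y$ are chosen independently at random.

\begin{context}
We fix $Y\subseteq I$, a condition $p$ with blocks $(D_k,Z_k)$, and a continuous $h:[p]\to\Cantor$ such that $p\Vdash h(\dot z|u_p)\notin R_Y$. For a node $\rho$ of length $k$, define $h_\rho$ on $Z_{\ge k}$ by $h_\rho(\tau)=h(\rho\tau)$. A node counts as an extension of itself.
\end{context}

\begin{definition}
Let $\gamma,\e\in(0,1)$.

1) A set of nodes of equal length is \emph{resolved} when for any two members $\rho,\rho'$, the functions $h_\rho,h_{\rho'}$ are equal or have disjoint ranges.

2) A node $\rho$ of length $k$ is \emph{$(\gamma,\e)$-sensitive} when there are $\tau\in Z_{\ge k+1}$ and a split measure $m$ on $T_{D_k}$, frozen on $Y$, such that $m(Z_k)\ge1-\e$ and every fibre of the map $w\mapsto h(\rho w\tau)$, $w\in Z_k$, has measure $\le1-\gamma$.

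3) A node is \emph{$\gamma$-flat} when, for some $\e$, none of its extensions is $(\gamma,\e)$-sensitive.
\end{definition}

\begin{observation}\label{resolve}
1) Being $\gamma$-flat is preserved by extending the node and by increasing $\gamma$. The witness $\e$ may be decreased.

\noindent 2) For every $\Sigma\subseteq Z_{<k}$ there are $l$ and $\tau\in Z_{[k,l)}$ such that $\{\rho\tau:\rho\in\Sigma\}$ is resolved.
\end{observation}

\begin{proof}
Part (1) is immediate. For (2), treat the finitely many pairs in turn, lengthening $\tau$. If $h_{\rho\tau}\ne h_{\rho'\tau}$, then by continuity a longer $\tau$ makes their ranges disjoint. Both equality and disjointness persist when $\tau$ is lengthened.
\end{proof}

\begin{claim}\label{nonflat}
Every node has an extension $\sigma'$ such that, for some $\gamma$, no extension of $\sigma'$ is $\gamma$-flat.
\end{claim}

\begin{proof}
Suppose $\sigma$ is a counterexample. So for every $\gamma$, every extension of $\sigma$ has a $\gamma$-flat extension. We shall choose $Z'_i\subseteq Z_i$ forming a condition $q\ge p$ such that $h(z)$ depends only on $z|Y$ for $z\in[q]$. Begin by fixing the first blocks according to $\sigma$, and take a schedule for $u_p$.

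At stage $t$, suppose $Z'_i$ is defined for $i<k$. Put $N=|Z'_{<k}|$ and $\gamma=\e_t/(3N)$. Fix finitely many further blocks so that all $N$ resulting nodes are $\gamma$-flat, with a common witness $\e$. Continue fixing blocks until the next block $(D_l,Z_l)$ is $(\beta_t,\gamma\e)$-good, say with witnesses $c,m$.

By \ref{resolve}(2), choose $\tau\in Z_{[l+1,l')}$ such that
\[
\{\rho w\tau:\rho\in Z'_{<l},\ w\in Z_l\}\text{ is resolved.}
\]
Fix the blocks with index in $[l+1,l')$ according to $\tau$, and extend $\tau$ to some $\tau^*\in Z_{\ge l+1}$. It remains to define $Z'_l$.

Consider one of the $N$ nodes $\rho\in Z'_{<l}$, and let $a(w)=h(\rho w\tau^*)$ for $w\in Z_l$. As $\rho$ is not $(\gamma,\e)$-sensitive, we have:
\begin{enumerate}
\item[$(*)$] every split measure on $T_{D_l}$ which is frozen on $Y$ and gives $Z_l$ measure $\ge1-\e$ gives some fibre of $a$ measure $>1-\gamma$.
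\end{enumerate}
For $v\in T_c$ and an assignment $y$ to $D_l\cap(Y\times\omega)$, let $m^v_y$ be the product of $\delta_y$ with the marginal of $m^v$ on the remaining cells. Fix $v_0\in T_c$. Let $F_y$ be a fibre of $a$ of largest $m^{v_0}_y$-measure, and put
\[
Z^\rho=\{w\in Z_l:w\in F_{w|Y}\}.
\]
We claim that $m^v(Z^\rho)\ge1-3\gamma$ for every $v$.

Let $y$ have the law of $w|Y$ under $m^v$. By independence the average of $m^v_y$ is $m^v$. The average of $m^{v_0}_y$ is $m^v$ if $\beta_t\in Y$, and is $m^{v_0}$ otherwise. Hence $\bar m_y=\frac12(m^v_y+m^{v_0}_y)$ gives $Z_l$ average measure $\ge1-\gamma\e$. By Markov's inequality, $\bar m_y(Z_l)\ge1-\e$ with probability $\ge1-\gamma$.

The measure $\bar m_y$ is frozen on $Y$. It is split, because under it the cell $c$ is independent of the other cells and takes at most two of its at least four values. So whenever $\bar m_y(Z_l)\ge1-\e$, $(*)$ gives a fibre of measure $>1-2\gamma>1/2$ under both $m^v_y$ and $m^{v_0}_y$. This fibre must be $F_y$. Thus $m^v(Z^\rho)\ge(1-\gamma)(1-2\gamma)\ge1-3\gamma$, as claimed.

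Let $Z'_l=\bigcap_\rho Z^\rho$. Then $(D_l,Z'_l)$ is $(\beta_t,\e_t)$-good. This ends stage $t$, and after $\omega$ stages we have a condition $q$.

Suppose $z,z'\in[q]$ and $z|Y=z'|Y$. If they differ in just one block, then in the above notation they begin with $\rho w\tau$ and $\rho w'\tau$, where $a(w)=a(w')$. The ranges of $h_{\rho w\tau}$ and $h_{\rho w'\tau}$ therefore meet. So these functions are equal, and $h(z)=h(z')$. In general, change $z$ into $z'$ one block at a time; continuity again gives $h(z)=h(z')$.

By compactness, $h\rest[q]$ is a continuous function of $z|Y$. This function extends continuously to $T_{(u_p\cap Y)\times\omega}$, of which its domain is a retract. Hence $q\Vdash h(\dot z|u_p)\in R_Y$, a contradiction.
\end{proof}

\begin{claim}\label{spread}
For every $k<\omega$ and $\theta\in(0,1)$ there are $l>k$, $e<\omega$ and a split measure $m$ on $T_{D_{[k,l)}}$, frozen on $Y$, such that:
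\begin{enumerate}
\item[(a)] $m(Z_{[k,l)})\ge1-\theta$;
\item[(b)] for every $s\in{}^e2$,
\[
m\{w\in Z_{[k,l)}:\text{some }z\in[p]\text{ has }w\subseteq z\text{ and }s\subseteq h(z)\}\le\theta .
\]
\end{enumerate}
\end{claim}

\begin{proof}
Let $\Sigma=Z_{<k}$ and $N=|\Sigma|$. Apply Claim \ref{nonflat} $N$ times. This gives $\gamma$ and a finite continuation $\tau_0$, of positive length, such that no $\sigma\tau_0$ with $\sigma\in\Sigma$ has a $\gamma$-flat extension. Put $J=N^3/(\gamma\theta^2)$ and $\e=\theta/J$.

Call $(l,m)$ an \emph{approximation} when $m$ is a split measure on $T_{D_{[k,l)}}$, frozen on $Y$, and the set $W=Z_{[k,l)}\cap\supp(m)$ satisfies the following: all its members extend $\tau_0$, and $\{\sigma w:\sigma\in\Sigma,\ w\in W\}$ is resolved. For $\sigma\in\Sigma$, divide $W$ into \emph{$\sigma$-classes} according to the function $h_{\sigma w}$. Define
\[
\Phi(l,m)=\sum_{\sigma\in\Sigma}\ \sum_{C\text{ a $\sigma$-class}}m(C)^2 .
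\]
By \ref{resolve}(2) there is an approximation whose measure is the point mass at a member of $Z_{[k,l)}$. It has $\Phi=N$, and we start from it.

Suppose the current approximation has a $\sigma$-class $C$ with $m(C)>\theta/N$. Take $w_0\in C$. Since $\sigma w_0$ is not $\gamma$-flat, it has a $(\gamma,\e)$-sensitive extension $\rho=\sigma w_0\tau_1$, with witnesses $\tau^*$ and $m'$. Choose an initial segment $\tau_2$ of $\tau^*$ so long that $h_{\rho w'\tau_2}$ and $h_{\rho w''\tau_2}$ have disjoint ranges whenever $h(\rho w'\tau^*)\ne h(\rho w''\tau^*)$. Then lengthen $\tau_2$, using \ref{resolve}(2), so that
\[
m\times\delta_{\tau_1}\times m'\times\delta_{\tau_2}
\]
gives a new approximation.

Because the old approximation was resolved, each new class lies over a single old class. The new classes over an old class have total measure at most the measure of that class. So the contribution of an old class to $\Phi$ does not increase.

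Moreover, $h_{\sigma w}=h_{\sigma w_0}$ for all $w\in C$. Hence in a new $\sigma$-class over $C$, all members $w\tau_1w'\tau_2$ have $w'$ in the same fibre of $w'\mapsto h(\rho w'\tau^*)$. Such a class has measure $\le(1-\gamma)m(C)$. Therefore $\Phi$ drops by at least $\gamma m(C)^2>\gamma\theta^2/N^2$.

So the process stops after fewer than $J$ steps. Each step lowers $m(Z_{[k,l)})$ by at most $\e$, which gives (a).

At the end, every class has measure $\le\theta/N$. For each $\sigma$, the ranges belonging to distinct $\sigma$-classes are disjoint compact sets. Choose $e$ so large that, for every $\sigma$ and $s\in{}^e2$, at most one of these ranges contains an extension of $s$. The set in (b) is then covered by $N$ classes and a null set.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{claim}\label{prepare}
Let $\langle Y_j:j<\omega\rangle$ be an increasing sequence of subsets of $I$. Let $h:[p]\to\Cantor$ be continuous, and assume $p\Vdash h(\dot z|u_p)\notin\bigcup_jR_{Y_j}$. Then there are $p'\ge p$ with $u_{p'}=u_p$, a function $f\in\Baire$, distinct blocks $(E_j,W_j)$ of $p'$, and split measures $m_j$ on $T_{E_j}$, such that for all $j$:
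\begin{enumerate}
\item[(a)] $E_j\cap(Y_j\times\omega)=\emptyset$;
\item[(b)] $W_j\subseteq\supp(m_j)$ and $m_j(W_j)\ge1-\e_j$;
\item[(c)] $m_j(W_j^s)\le\e_j$ for all $s\in{}^{f(j)}2$, where
\[
W_j^s=\{z\rest E_j:z\in[p']\text{ and }s\subseteq h(z)\}.
\]
\end{enumerate}
\end{claim}

\begin{proof}
Fix a schedule for $u_p$, and let $k_0=0$. Apply Claim \ref{spread} to $p,h,Y_j,k_j,\e_j$, obtaining $l_j$, $f(j)$ and a measure. Choose $k_{j+1}$ so that some block with index in $[l_j,k_{j+1})$ is $(\beta_j,\e_j)$-good.

Let $E_j=D_{[k_j,l_j)}\setminus(Y_j\times\omega)$. The $j$-th measure has the form $\delta_{y_j}\times m_j$ with $m_j$ on $T_{E_j}$. Put
\[
W_j=\{w\in\supp(m_j):y_j\cup w\in Z_{[k_j,l_j)}\}.
\]
Replace the blocks with index in $[k_j,l_j)$ by the two blocks $(\operatorname{dom}y_j,\{y_j\})$ and $(E_j,W_j)$. Leave all other blocks unchanged. The result $p'$ is as required.
\end{proof}

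\begin{claim}\label{avoid}
In the situation of Claim \ref{prepare}, assume:
\begin{enumerate}
\item[(a)] $q$ is compatible with $p'$;
\item[(b)] $u_q\subseteq Y_0$, and each $A_\beta$ with $\beta\in u_q$ is included in some $Y_j$;
\item[(c)] $g_j:[q]\to{}^{f(j)}2$ is continuous for $j<\omega$.
\end{enumerate}
Then some $r\ge p',q$ forces $g_j(\dot z|u_q)\not\subseteq h(\dot z|u_p)$ for all but finitely many $j$.
\end{claim}

\begin{proof}
\emph{Stage A: freeing the blocks $(E_j,W_j)$.}
Let $r_0\ge p',q$, and put $u=u_{r_0}$ and $E=\bigcup_jE_j$. Delete $E$ from the blocks of $r_0$, and denote the resulting blocks by $(D_i,Z_i)$.

Each cell of $E$ omits a value on $[p']$, since $W_j\subseteq\supp(m_j)$ and $m_j$ is split. So no free cell of a good block of $r_0$ lies in $E$. By \ref{triv}, the blocks $(D_i,Z_i)$ still satisfy \ref{forcing}(1)(b) for all $\beta\in u$. Also:
\begin{enumerate}
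\item[$(*)$] if $z\in\prod_iZ_i\times\prod_jW_j$, then $z|u_p\in[p']$ and $z|u_q\in[q]$.
\end{enumerate}
Indeed, $z$ agrees off $E$ with a member of $[r_0]$. The set $E$ is disjoint from $u_q\times\omega$, and the $(E_j,W_j)$ are blocks of $p'$.

In particular we may regard each $g_j$ as a function on $\prod_iZ_i$. It depends on only finitely many blocks.

\smallskip\noindent
\emph{Stage B: the condition $r$.}
Fix a schedule for $u$. Choose increasing sequences $\langle j_t\rangle$ and $\langle i_t\rangle$, in the order $j_0,i_0,j_1,i_1,\dots$, such that, with $N_t=\prod_{t'<t}|Z_{i_{t'}}|$:
\begin{enumerate}
\item[(i)] $N_t2^{-j_t}\le\e_t$;
\item[(ii)] if $\beta_t\in u_q$, then $A_{\beta_t}\subseteq Y_{j_t}$;
\item[(iii)] the $g_j$ with $j<j_t$ depend only on blocks of index $<i_t$;
\item[(iv)] $(D_{i_t},Z_{i_t})$ is $(\beta_t,\e_t)$-good.
\end{enumerate}
Fix all blocks $(D_i,Z_i)$ with $i\notin\{i_t:t<\omega\}$. By (iii), for $j\in[j_t,j_{t+1})$ the value of $g_j$ is now a function $g_j(\rho,w)$ of $\rho\in\prod_{t'<t}Z_{i_{t'}}$ and $w\in Z_{i_t}$.

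For $w\in Z_{i_t}$ define
\[
S_t(w)=\prod_{j_t\le j<j_{t+1}}\Bigl(W_j\setminus\bigcup_\rho W_j^{g_j(\rho,w)}\Bigr).
\]
This set depends only on $w|u_q$. Let $\bar m_t=\prod_{j_t\le j<j_{t+1}}m_j$. By \ref{prepare}(b),(c) and (i),
\[
1-\bar m_t(S_t(w))\le\sum_{j\ge j_t}(1+N_t)2^{-j-2}\le N_t2^{-j_t}\le\e_t .\tag{$**$}
\]
The blocks of $r$ are the fixed blocks, the blocks $(E_j,W_j)$ for $j<j_0$, and, for each $t$, the block
\[
\Bigl(D_{i_t}\cup\bigcup_{j_t\le j<j_{t+1}}E_j,\ \ \{w\bar w:w\in Z_{i_t},\ \bar w\in S_t(w)\}\Bigr).
\]

\smallskip\noindent
\emph{Stage C: $r$ is a condition.}
We show that the last displayed block is $(\beta_t,2\e_t)$-good. Let $c,m$ witness (iv).

Suppose $\beta_t\in u_q$. By (ii) and \ref{prepare}(a), no cell of $E_j$ with $j\ge j_t$ has its coordinate in $A_{\beta_t}$. So $m\times\bar m_t$ is split and frozen on $A_{\beta_t}$. By $(**)$ it is a witness.

Suppose $\beta_t\notin u_q$. Then $y=w|u_q$ does not involve $c$, so its law under $m^v$ does not depend on $v$. Write $S_t(y)$ for $S_t(w)$, and let $S_t(y)$ be the whole space if $y$ comes from no $w\in Z_{i_t}$. By $(**)$ and Fubini's theorem, there is one $\bar w$ such that $\bar w\notin S_t(y)$ has probability $\le\e_t$. Then $m\times\delta_{\bar w}$ is a witness.

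Thus $r\in\bbP$, and $r\ge p',q$ by $(*)$. Finally, let $z\in[r]$, $j\ge j_0$ and $s=g_j(z|u_q)$. By construction $z\rest E_j\notin W_j^s$, while $z|u_p\in[p']$. Hence $s\not\subseteq h(z|u_p)$. This clopen property holds throughout $[r]$, so $r$ forces it of $\dot z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The cardinality of $\bbP$ is clear, and its other properties are Claims \ref{proper} and \ref{cc}. Clause (a) follows from the definition of $R_Y$, CH, \ref{proper} and \ref{cover}(2). Clause (b) is \ref{cover}(1).

For (c), let $p_0\Vdash\dot X\in\SN$. For each $f\in\Baire\cap\V$, choose a name $\langle\dot s^f_j:j<\omega\rangle$ which $p_0$ forces to be an $f$-cover capturing each member of $\dot X$ infinitely often. Choose also a maximal antichain $\mathcal A_f$ above $p_0$ of conditions reading this name. Let
\[
B=\bigcup\{u_q:q\in\mathcal A_f\text{ for some }f\}.
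\]
By CH and \ref{cc}, $|B|\le\aleph_1$.

Suppose $p_0$ does not force that $B$ is as required. Then there are a sequence $\langle Y_j\rangle$ as in (c), a condition $p\ge p_0$ and a continuous $h$ with
\[
p\Vdash h(\dot z|u_p)\in\dot X\setminus\bigcup_jR_{Y_j}.
\]
Take $p'$ and $f$ from Claim \ref{prepare}. Some $q\in\mathcal A_f$ is compatible with $p'$. Apply Claim \ref{avoid} to the functions $g_j$ by which $q$ reads the $\dot s^f_j$. The resulting condition forces that $h(\dot z|u_p)$ extends $\dot s^f_j$ for only finitely many $j$, a contradiction.
\end{proof}

\section{Applications to strong measure zero}

The restriction on $\lambda$ comes from Rothberger's argument with concentrated sets; compare \cite[0.11]{GJS}.

\begin{claim}\label{zfc}
If $\SN=[\Cantor]^{<\lambda}$, then $\cf(\lambda)\notin\{\aleph_0,\mathfrak b\}$.
\end{claim}

\begin{proof}
As $\SN$ is a proper $\sigma$-ideal containing the singletons, $\cf(\lambda)>\aleph_0$ and $\lambda\le2^{\aleph_0}$. Suppose $\langle\lambda_i:i<\mathfrak b\rangle$ is increasing and cofinal in $\lambda$. Let $\langle g_i:i<\mathfrak b\rangle$ be $<^*$-increasing and unbounded. Choose distinct infinite sets $x_\alpha\subseteq\omega$, for $\alpha<\lambda$, such that the enumeration of $x_\alpha$ dominates $g_i$ for the least $i$ with $\alpha<\lambda_i$.

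Given $f$, use the even indices to cover the finite subsets of $\omega$. What remains is a compact family of infinite sets, so their enumerations are bounded by one function. It therefore contains fewer than $\lambda$ of the $x_\alpha$, and these can be covered using the odd indices. Thus $\{x_\alpha:\alpha<\lambda\}\in\SN$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{borel}]
The converse part is immediate from Claim \ref{zfc}.

If $\lambda$ is the successor of a cardinal of countable cofinality, let $\chi$ be that cardinal. Otherwise let $\chi=\lambda$. In both cases $\chi>\aleph_1$. By GCH, $\kappa^{\aleph_0}<\chi$ for $\kappa<\chi$, and $\mu^{<\chi}=\mu$.

Let $I=\mu$. By recursion of length $\mu$, choose distinct $\beta_Y\in\mu\setminus Y$ for $Y\in[\mu]^{<\chi}$. Put $A_{\beta_Y}=Y$, and $A_\beta=\emptyset$ for the remaining $\beta$. Force with the $\bbP$ of Theorem \ref{main}. It preserves cofinalities and forces $\mathfrak d=\aleph_1$, hence cov(meagre) $=\aleph_1$. By clause (a), $2^{\aleph_0}=\mu$, and $|R_Y|<\chi$ whenever $|Y|<\chi$.

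\emph{Small sets are in $\SN$.} By (a) and the $\aleph_2$-c.c., a set of $\kappa<\chi$ reals is included in $R_Y$ for some $Y\in\V$ with $|Y|\le\kappa+\aleph_1<\chi$. So it is in $\SN$ by (b). Every set of size $<\lambda$ is a countable union of sets of size $<\chi$, so it too is in $\SN$.

\emph{Sets in $\SN$ are small.} Let $X\in\SN$, and take $B$ from (c).

If $\chi=\lambda$, let $Y=B\cup\bigcup_{\beta\in B}A_\beta$. As $\cf(\lambda)>\aleph_1$, we have $|Y|<\lambda$. By (c), $X\subseteq R_Y$, so $|X|<\lambda$.

If $\lambda=\chi^+$, take in $\V$ an increasing sequence of uncountable cardinals $\chi_j$, $j<\omega$, with limit $\chi$. Let
\[
Y_j=B\cup\bigcup\{A_\beta:\beta\in B,\ |A_\beta|\le\chi_j\}.
\]
Then $|Y_j|\le\chi_j$ and $X\subseteq\bigcup_jR_{Y_j}$. So $|X|\le\chi<\lambda$.
\end{proof}

Hechler's theorem on cofinal subsets of $(\Baire,\le^*)$ has versions for the meagre ideal \cite{BK} and the null ideal \cite{BuK}. Here is one for $\SN$.

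\begin{theorem}
Assume CH. Let $Q$ be a partial order in which every subset of size $\le\aleph_1$ has a strict upper bound. Then in some cofinality preserving, $\Baire$-bounding extension, $Q$ is isomorphic to a cofinal subset of $(\SN,\subseteq)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} with $I=Q$ and $A_a=\{b:b<a\}$. Consider the map $a\mapsto R_{\{b:b\le a\}}$. It is an order embedding by (a). Its values lie in $\SN$ by (b), since $Q$ has no maximal element. Its range is cofinal by (c), since $B$ has an upper bound.
\end{proof}

\section{The c.c.c.\ applications with arbitrary continuum}

By Claim \ref{zfc}, the conclusions of \cite[Theorem 5.1]{Sh895}, which include $\mathfrak b=\lambda$, cannot hold together with the $\lambda$-Borel conjecture. So we treat them separately.

A \emph{$(\kappa,\lambda)$-peculiar cut} consists of a $<^*$-increasing sequence $\langle\eta_i:i<\kappa\rangle$ below a $<^*$-decreasing sequence $\langle\nu_\xi:\xi<\lambda\rangle$ in $\Baire$, with two properties. Every upper bound of the $\eta_i$ is $\ge^*$ some $\nu_\xi$, and every lower bound of the $\nu_\xi$ is $\le^*$ some $\eta_i$. Subtracting from $\nu_0$ interchanges the two sides.

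\begin{theorem}
Let $\lambda=\cf(\lambda)>\aleph_1$ and $\mu=\mu^{<\lambda}\ge\lambda$. Some c.c.c.\ forcing notion forces $2^{\aleph_0}=\mu$ and:
\begin{enumerate}
\item[(a)] $\mathrm{MA}_{<\lambda}$ and $\mathfrak p=\mathrm{cof(null)}=\lambda$, so $\mathfrak b=\mathfrak d=\mathrm{non(null)}=\lambda$;
\item[(b)] for uncountable regular $\kappa<\lambda$, there is a $(\kappa,\lambda)$-peculiar cut iff $\kappa>\aleph_1$;
\item[(c)] for every Suslin c.c.c.\ forcing $\bbQ$ and $\bbQ$-name $\dot\eta$ of a real, some set of at most $\lambda$ reals is included in no Borel set which $\dot\eta$ is forced to avoid.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the forcing $\bbQ_{\bar\eta}$ of \cite[3.1, 3.2]{Sh895}, where $\bar\eta$ is $<^*$-increasing of regular length $>\aleph_1$. It is c.c.c. Its generic real $\nu$ bounds $\bar\eta$ and is $\le^*$ every ground model upper bound of $\bar\eta$. The stem of any condition can be prolonged arbitrarily far by the values of some $\eta_i$. So, by density, a ground model function which is $\le^*\nu$ is $\le^*$ some $\eta_i$.

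Iterate with finite support. First add $\lambda$ Hechler reals, giving a $<^*$-increasing $\bar\eta=\langle\eta_i:i<\lambda\rangle$. Continue with $\lambda$ segments, each of length $\mu$. Let $\V_\xi$ be the model at the start of segment $\xi$. In that segment, force with:
\begin{enumerate}
\item[(i)] every partial order from $\V_\xi$ on an ordinal $<\lambda$ which is c.c.c.\ when its turn comes;
\item[(ii)] every Suslin c.c.c.\ forcing coded in $\V_\xi$;
\item[(iii)] $\bbQ_{\bar\eta\rest\kappa}$, adding $\nu^\kappa_\xi$, for every regular $\kappa\in(\aleph_1,\lambda)$.
\end{enumerate}
Since $\mu^{<\lambda}=\mu$, this is possible, and $2^{\aleph_0}=\mu$ at the end. Every set of fewer than $\lambda$ ordinals belongs to some $\V_\xi$.

So (i) gives $\mathrm{MA}_{<\lambda}$. The amoeba forcings in (ii) give a base of size $\lambda$ for the null ideal. This proves (a).

For (c), take one generic value of $\dot\eta$ from each sufficiently late segment. A Borel set which $\dot\eta$ is forced to avoid is coded in some $\V_\xi$. By absoluteness for Suslin c.c.c.\ forcing \cite{JS}, the later values avoid it.

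For (b), the properties of $\bbQ_{\bar\eta\rest\kappa}$ show that $\bar\eta\rest\kappa$ and $\langle\nu^\kappa_\xi:\xi<\lambda\rangle$ form a peculiar cut. The second sequence decreases strictly because $\max(\nu^\kappa_\xi-1,0)$ also bounds $\bar\eta\rest\kappa$. Finally, $\mathrm{MA}_{\aleph_1}$ excludes $(\aleph_1,\lambda)$-peculiar cuts for regular $\lambda>\aleph_1$, by \cite[\S2]{Sh885}.
\end{proof}

\end{document}
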